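# The optimal boundary Schwarz lemma for octonionic slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the least possible radial derivative at a boundary contact point of a slice regular self-map of the octonionic ball. The data may be a Taylor jet of any order, or values at finitely many interior points on distinct spheres. The extremal function is unique, and the optimal bounds are the partial sums of a series representing the derivative. We also give an exact criterion for several contact points. No boundary regularity is assumed.

## 1. Introduction

Let $\mathbb B$ be the open unit ball of the octonions $\mathbb O$, and let $\mathbb S=\{I:I^2=-1\}$. Let $\mathcal S$ be the class of slice regular functions $f(w)=\sum w^ka_k$ on $\mathbb B$ with $|f|\le1$. Its members are the *self-maps* of $\mathbb B$ and the unimodular constants. For $\xi,\eta\in\partial\mathbb B$ put
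$$\delta_f(\xi,\eta)=\lim_{r\uparrow1}\frac{1-\langle f(r\xi),\eta\rangle}{1-r}\in[0,\infty].$$
The limit always exists (Lemma 1). If it is finite, then $f(r\xi)\to\eta$. If $f$ is regular at $\xi$ and $f(\xi)=\eta$, it equals $\frac{\partial|f|}{\partial\xi}(\xi)$.

### Known results

For self-maps regular at the boundary sphere through $\xi$, with $f(\xi)=\eta$, Wang [W, Theorem 1.1] computed this derivative and proved
$$\delta_f(\xi,\eta)\ge\frac{(1-\langle f(0),\eta\rangle)^2}{1-|f(0)|^2},\tag{W1}$$
$$\delta_f(\xi,\xi)\ge\frac2{1+\operatorname{Re}f'(0)}\qquad\text{if }f(0)=0,\ \eta=\xi.\tag{W2}$$
To my knowledge these are still the best octonionic estimates.

More is known in associative settings.

- In the disc there are Osserman's inequality [O], Abate's multipoint bounds [Ab], the Cowen–Pommerenke inequality [CP], and boundary Nevanlinna–Pick theory [S].
- Over the quaternions there are Pick's theorem [ABCS], boundary interpolation [AACKS], Julia's lemma [RW], sharp bounds involving $f(0)$ and $f'(0)$ [W, §6], and a multipoint Schwarz–Pick lemma [BC].

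The quaternionic proofs use associativity. In fact, the quaternionic Julia–Pick inequality is false over $\mathbb O$, by an arbitrarily large factor (see the example in §4).

### New results

Call a finite or infinite sequence $w_0,w_1,\dots$ in $\mathbb B$ *admissible* if its non-real terms lie on pairwise distinct spheres $x+y\mathbb S$. Real terms may repeat. Write $g\equiv_nf$ if $g$ and $f$ agree at $w_0,\dots,w_{n-1}$, where at a real point listed $m$ times the derivatives of order less than $m$ must agree. If all $w_k=0$, this means that the first $n$ Taylor coefficients agree.

In §4 we define an explicit Schur algorithm. From $f,\xi,\eta$ it produces octonions $\gamma_k$ with $|\gamma_k|\le1$, unit octonions $\eta_k$, and weights $\pi_k>0$, with $\pi_k=1$ when $w_k=0$. For $k<n$ these depend on $f$ only through its class modulo $\equiv_n$. The algorithm stops if $|\gamma_k|=1$, and then $f$ is the only member of $\mathcal S$ in its class modulo $\equiv_{k+1}$.

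**Theorem A.** Let $f$ be a self-map, $(w_k)$ admissible, and $\xi,\eta\in\partial\mathbb B$. For $n\ge1$ with $|\gamma_0|,\dots,|\gamma_{n-1}|<1$, put
$$D_n=\sum_{k=0}^{n-1}\pi_k\prod_{j=0}^k\frac{|\eta_j-\gamma_j|^2}{1-|\gamma_j|^2}.$$

1. We have $\min\{\delta_g(\xi,\eta):g\in\mathcal S,\ g\equiv_nf\}=D_n$.
2. The minimizer is unique. It is a rational self-map, regular near $\overline{\mathbb B}$, and it sends $\xi$ to $\eta$.
3. If the algorithm never stops and $\sum(1-|w_k|)=\infty$, then $\delta_f(\xi,\eta)=\lim D_n$, whether finite or not. If it stops with $|\gamma_n|=1$, then $\delta_f(\xi,\eta)$ is $D_n$ when $\eta_n=\gamma_n$, and is $\infty$ otherwise.

The first two cases already improve both of Wang's estimates. For $s\ne0$ let $\rho_sx=x-2\langle x,s\rangle s/|s|^2$.

**Corollary 1.** Let $f$ be a self-map. Put $a=f(0)$, $c=f'(0)/(1-|a|^2)$ and $u=-\rho_{\eta-a}(\xi\eta)$. Then
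$$\delta_f(\xi,\eta)\ge\frac{|\eta-a|^2}{1-|a|^2}.\tag{1}$$
Equality holds exactly when, with $t=\langle a,u\rangle$,
$$f(w)=(1+2tw+|a|^2w^2)^{-1}\big((1+2tw+w^2)a+(1-|a|^2)wu\big).$$
If $|c|<1$, then
$$\delta_f(\xi,\eta)\ge\frac{|\eta-a|^2}{1-|a|^2}\cdot\frac{2(1-\langle u,c\rangle)}{1-|c|^2}.\tag{2}$$
For all $a,c\in\mathbb B$ and all $\xi,\eta$, exactly one function gives equality in (2).

Since $|\eta-a|^2=(1-\langle a,\eta\rangle)^2+|a|^2-\langle a,\eta\rangle^2$, inequality (1) is strictly stronger than (W1) unless $a\in\mathbb R\eta$. If $a=0$ and $\eta=\xi$, then $u=1$, and (2) is strictly stronger than (W2) unless $f'(0)$ is real. For instance, the function of [W, Example 3.4] has $\delta=8/3$. There (W2) gives $2$, while (2) gives $8/3$.

Throughout, write $\xi=\cos\theta+I\sin\theta$ with $I\in\mathbb S$, and put $\zeta=e^{i\theta}$ and $\mathcal P(z)=(1-|z|^2)/|\zeta-z|^2$.

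**Corollary 2 (Julia's lemma).** Let $f$ be a self-map and $w=x+yJ\in\mathbb B$, with $J\in\mathbb S$. Put $z=x+iy$, $p=f(w)$, $\rho=\rho_{\eta-p}$ and $\kappa=-\langle J(\rho\eta),\rho(I\eta)\rangle$. Then
$$\delta_f(\xi,\eta)\ge\frac{|\eta-p|^2}{1-|p|^2}\left(\frac{1+\kappa}2\,\mathcal P(z)+\frac{1-\kappa}2\,\mathcal P(\bar z)\right).$$
The bound is attained for all $w,p\in\mathbb B$ and all $\xi,\eta$.

Now fix $n\ge0$, coefficients $a_0,\dots,a_{n-1}\in\mathbb O$, and $\xi_j,\eta_j\in\partial\mathbb B$ for $1\le j\le m$. Let $R_a$ be the real $8\times8$ matrix of $x\mapsto xa$, and put $Z_j=R_{\xi_j\eta_j}R_{\eta_j}^T$. Using $8\times8$ blocks, let $S_n$ be the $n\times n$ lower block shift, and set
$$A=S_n\oplus Z_1\oplus\dots\oplus Z_m,$$
$$E=\operatorname{col}(1,0,\dots,0;\,1,\dots,1),\qquad Y=\operatorname{col}(R_{a_0},\dots,R_{a_{n-1}};\,R_{\eta_1},\dots,R_{\eta_m}).$$

**Theorem B.** Let $d_1,\dots,d_m\in[0,\infty)$. The following are equivalent.

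1. Some $f\in\mathcal S$ has first Taylor coefficients $a_0,\dots,a_{n-1}$ and satisfies $\delta_f(\xi_j,\eta_j)\le d_j$ for all $j$.
2. There is a real matrix $P\ge0$ whose last $m$ diagonal blocks are $d_j\cdot1$ and which satisfies
$$P-APA^T=EE^T-YY^T.\tag{3}$$

In that case $f$ can be chosen rational and regular near $\overline{\mathbb B}$. If the $\operatorname{Re}\xi_j$ are distinct, (3) determines all the other blocks of $P$.

**Corollary 3.** Let $c\in\mathbb B$, let the $\operatorname{Re}\xi_j$ be distinct, and let $1<d_j<\infty$. A self-map with $f(0)=0$, $f'(0)=c$ and $\delta_f(\xi_j,\xi_j)\le d_j$ for all $j$ exists if and only if
$$\sum_{j=1}^m\frac1{d_j-1}\le\frac{1-|c|^2}{|1-c|^2}.$$

**Method.** We identify $\mathcal S$, through stem functions [GP], with a class of holomorphic maps into the Lie ball of $\mathbb C^8$. The Möbius group of the real ball acts on this class. The action does not preserve evaluation at octonions, but it does preserve evaluation at general orthogonal complex structures. Such structures also appear in the slice theory of [DRS]. This allows a version of the classical Schur–Nevanlinna recursion, whose boundary use in the disc is developed in [Ab]. For Theorem B we combine the standard lurking isometry argument [AM] with a contractive projection from matrices onto $\mathbb O\otimes\mathbb C$.

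## 2. Stems, frames and nodes

Regard $\mathbb O$ as $V=\mathbb R^8$, and let $V_{\mathbb C}=V\oplus iV$, where $i$ is an auxiliary complex unit. Let $X\cdot X'$ be the complex *bilinear* extension of the inner product. Put $q(X)=X\cdot X$, and let $|X|$ be the Hermitian norm.

The *stem* of $f$ is $F(z)=\sum z^ka_k$, defined on the unit disc $\mathbb D$. Stems are exactly the holomorphic maps $\mathbb D\to V_{\mathbb C}$ that are $V$-valued on $(-1,1)$. If $F(x+iy)=\alpha+i\beta$, then $f(x+yI)=\alpha+I\beta$. We call $f$ rational if $F$ is rational.

The set $\mathbb S\beta$ consists of the vectors of length $|\beta|$ orthogonal to $\beta$. So for $X=\alpha+i\beta$,
$$\Gamma(X):=\{\alpha+I\beta:I\in\mathbb S\}=\{p\in V:q(X-p)=0\}.$$

A *frame* is a vector $v=\eta+i\tau$ with $\eta,\tau$ orthonormal. Equivalently, $q(v)=0$ and $|v|^2=2$. Every frame has the form $\eta+iI\eta$ with $I\in\mathbb S$, and then
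$$\operatorname{Re}(X\cdot v)=\langle\alpha+I\beta,\eta\rangle.\tag{4}$$
Unimodular complex multiples of frames are frames. Hence
$$N(X):=\max_{v\text{ a frame}}|X\cdot v|=\max_{p\in\Gamma(X)}|p|.$$
This is the Lie norm. Thus $f\in\mathcal S$ if and only if $N(F)\le1$ on $\mathbb D$, and we then also write $F\in\mathcal S$. Define
$$\delta_F(\zeta,v)=\lim_{r\uparrow1}\frac{1-\operatorname{Re}(F(r\zeta)\cdot v)}{1-r}.$$
By (4), $\delta_f(\xi,\eta)=\delta_F(\zeta,\eta+iI\eta)$.

**Lemma 1.** Let $F\in\mathcal S$, let $v$ be a frame, and put $\varphi=F\cdot v$.

(a) The limit $\delta_F(\zeta,v)$ exists. For finite $d\ge0$, it is at most $d$ if and only if
$$(1-|z|^2)\,|1-\varphi(z)|^2\le d\,|\zeta-z|^2\,(1-|\varphi(z)|^2)\qquad(z\in\mathbb D).\tag{5}$$
In particular, it is lower semicontinuous under pointwise convergence of $F$.

(b) If $z_k\in\mathbb D$ tend to $\zeta$ and frames $v_k$ tend to $v$, then
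$$\delta_F(\zeta,v)\le\liminf_k\frac{1-\operatorname{Re}(F(z_k)\cdot v_k)}{1-|z_k|}.$$

(c) We have $\delta_F(\zeta,v)=0$ if and only if $F\equiv\operatorname{Re}v$. If some $\Gamma(F(z))$ contains a unit vector $p$, then $F\equiv p$.

*Proof.* This is Julia's classical argument. The Schwarz–Pick lemma for $\varphi_k=F\cdot v_k$ gives
$$(1-|z|^2)\,|1-\varphi_k(z)\overline{\varphi_k(z_k)}|^2\le|1-z\bar z_k|^2\,(1-|\varphi_k(z)|^2)\,\frac{1-|\varphi_k(z_k)|^2}{1-|z_k|^2}.$$
Suppose the lower limit $L$ in (b) is finite, and pass to a subsequence realizing it. Then $\varphi_k(z_k)\to1$. Using $1-|s|^2\le2(1-\operatorname{Re}s)$, we get (5) with $d=L$.

Conversely, (5) gives $(1-\operatorname{Re}\varphi(r\zeta))/(1-r)\le2d/(1+r)$. Applying these two facts to radial sequences with $v_k=v$ proves (a). Applying them to general sequences proves (b).

If $\delta_F(\zeta,v)=0$, then $\varphi\equiv1$ by (5). For real $x$ this gives $\langle F(x),\operatorname{Re}v\rangle=1$, so $F\equiv\operatorname{Re}v$. The converse is clear. If $F(z)=\alpha+i\beta$ and $p=\alpha+I\beta$ is a unit vector, take $v=p+iIp$. Then $\varphi(z)=1$ by (4), so again $\varphi\equiv1$. ∎

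A *null space* is a four-dimensional complex subspace $W\subset V_{\mathbb C}$ on which $q$, and hence the bilinear form, vanishes. It contains no nonzero real or purely imaginary vector. So $\operatorname{Re}:W\to V$ is bijective, and
$$W=W_{\mathsf J}:=\{s+i\mathsf Js:s\in V\}$$
for a real linear map $\mathsf J$. The conditions $iW=W$ and $q|_W=0$ say exactly that $\mathsf J^2=-1$ and that $\mathsf J$ is orthogonal. Moreover $V_{\mathbb C}=V\oplus W$ over $\mathbb R$, and the $V$-component of $\alpha+i\beta$ is $\alpha+\mathsf J\beta$.

A *node* is a pair $\nu=(z,W)$ with $z\in\mathbb D$ and $W$ a null space. Define $F(\nu)$ as the unique $p\in V$ with $F(z)\in p+W$. Then $F(\nu)\in\Gamma(F(z))$. For real $z$ we have $F(\nu)=F(z)$, and $W$ plays no role.

The octonion $w=x+yI$ corresponds to the node $\nu=(x+iy,W_{L_I})$, where $L_I$ is left multiplication by $I$. For this node $F(\nu)=f(w)$.

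## 3. Two operations on $\mathcal S$

### Möbius maps

For $a\in\mathbb B$ and $X\in V_{\mathbb C}$ put
$$\sigma_a(X)=1-2a\cdot X+|a|^2q(X),\qquad M_a(X)=\frac{(1-|a|^2)(X-a)-q(X-a)\,a}{\sigma_a(X)}.$$
On $V$ this is the usual Möbius automorphism of the ball [Ah]. It satisfies $M_a(a)=0$, $M_a^{-1}=M_{-a}$, and
$$1-|M_ap|^2=\frac{(1-|a|^2)(1-|p|^2)}{\sigma_a(p)}.\tag{6}$$

The map $M_0$ is the identity. For $a\neq0$ put $a^*=a/|a|^2$. Expansion gives
$$\sigma_a(X)=|a|^2q(X-a^*),\qquad M_a(X)=-a^*+\frac{1-|a|^2}{|a|^2}\,\rho_a\frac{X-a^*}{q(X-a^*)}.$$
Hence $\sigma_{-a}(M_aX)\,\sigma_a(X)=(1-|a|^2)^2$. For real $p$, the differential $M_a'(p)$ is $(1-|a|^2)/\sigma_a(p)$ times an orthogonal matrix. Also $M_a'(a)=(1-|a|^2)^{-1}\cdot1$.

If $q(h)=0$, then
$$\frac{p+h}{q(p+h)}-\frac p{q(p)}=\frac{q(p)h-2(p\cdot h)p}{q(p)\,q(p+h)}.$$
So for real $p$ and $q(h)=0$, whenever the denominators are nonzero,
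$$M_a(p+h)=M_a(p)+\frac{\sigma_a(p)}{\sigma_a(p+h)}\,M_a'(p)h.\tag{7}$$

For a frame $v=\eta+i\tau$, write
$$M_a'(\eta)=\lambda^{-1}U,\qquad\lambda=\frac{|\eta-a|^2}{1-|a|^2},$$
with $U$ orthogonal, and put $T_av=Uv$. Outer normals go to outer normals, so $U\eta=M_a\eta$. On the unit sphere, $M_a(x)=(1-|a|^2)(x-a)/|x-a|^2-a$. Evaluating this at $\eta$ and differentiating it along $\tau$ gives
$$T_av=-\rho_{\eta-a}\eta+i\rho_{\eta-a}\tau.\tag{8}$$

**Lemma 2.** The map $F\mapsto M_a\circ F$ is a bijection of $\mathcal S$. For every node $(z,W)$ and every $p\in\overline{\mathbb B}$,
$$F(z)\in p+W\iff M_a(F(z))\in M_ap+M_a'(p)W.\tag{9}$$
Moreover,
$$\delta_F(\zeta,v)=\lambda\,\delta_{M_a\circ F}(\zeta,T_av).\tag{10}$$

*Proof.* We may assume $a\ne0$. Let $N(X)\le1$. Then $a^*\notin\Gamma(X)$, so $\sigma_a(X)\ne0$. By (7), $M_a(\Gamma(X))\subset\Gamma(M_aX)$. Since $\sigma_{-a}(M_aX)\ne0$, we have $-a^*\notin\Gamma(M_aX)$. So (7) for $M_{-a}$ gives the reverse inclusion. By (6), $N(M_aX)\le1$. This proves the first assertion. Formula (7), for $M_a$ and for its inverse, proves (9).

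Suppose $\delta_F(\zeta,v)<\infty$, where $v=\eta+iI\eta$. Then $p_r=f(r\xi)\to\eta$, and $F(r\zeta)\in p_r+W_{L_I}$. Let $U_r$ be the orthogonal factor of $M_a'(p_r)$, and put $\mathsf J_r=U_rL_IU_r^{-1}$. By (9),
$$M_a(F(r\zeta))\in M_ap_r+W_{\mathsf J_r}.$$
For $r$ near $1$, put $s_r=M_ap_r/|M_ap_r|$ and $v_r=s_r+i\mathsf J_rs_r$. The frames $v_r$ tend to $Uv$. Since $v_r\in W_{\mathsf J_r}$,
$$M_a(F(r\zeta))\cdot v_r=M_ap_r\cdot v_r=|M_ap_r|.$$
Lemma 1(b) and (6) now give
$$\delta_{M_a\circ F}(\zeta,Uv)\le\lambda^{-1}\liminf_{r\uparrow1}\frac{1-|p_r|}{1-r}\le\lambda^{-1}\delta_F(\zeta,v).$$
The resulting inequality is trivial if $\delta_F(\zeta,v)=\infty$. Applying it to $M_{-a}$, whose differential at $M_a\eta$ is $\lambda U^{-1}$, gives the opposite inequality. ∎

### Blaschke factors

Fix a node $\nu=(z_0,W_{\mathsf J})$. The operators $\Pi_\pm=(1\mp i\mathsf J)/2$ are complementary orthogonal projections of $V_{\mathbb C}$. They satisfy $\Pi_+^T=\Pi_-$ and $\ker\Pi_+=W_{\mathsf J}$. Define the Blaschke–Potapov factor
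$$B_\nu(z)=b_{z_0}(z)\Pi_++b_{\bar z_0}(z)\Pi_-,\qquad b_s(z)=\frac{z-s}{1-\bar sz}.$$
It is a real matrix for real $z$. For a frame $v=\eta+i\tau$, put $\kappa=\langle\mathsf J\eta,\tau\rangle$ and
$$\pi(\nu,v)=\frac{1+\kappa}2\,\mathcal P(z_0)+\frac{1-\kappa}2\,\mathcal P(\bar z_0).$$

**Lemma 3.** Write $B=B_\nu$. The map $G\mapsto BG$ is a bijection from $\mathcal S$ onto $\{F\in\mathcal S:F(\nu)=0\}$. The vector $v'=B(\zeta)^Tv$ is a frame, and
$$\delta_{BG}(\zeta,v)=\pi(\nu,v)+\delta_G(\zeta,v').\tag{11}$$

*Proof.* Since $BB^T=b_{z_0}b_{\bar z_0}\cdot1$, the matrix $B^T$ preserves the cone $q=0$, and so does its inverse where defined. Also $|\Pi_\mp v|^2=1\pm\kappa$. Hence
$$\tfrac12\big|(B(z)^T)^{\pm1}v\big|^2=\frac{1+\kappa}2|b_{z_0}(z)|^{\pm2}+\frac{1-\kappa}2|b_{\bar z_0}(z)|^{\pm2}.\tag{12}$$
So $v'$ is a frame, and on $\mathbb D$
$$N(BX)\le N(X),\qquad N(B^{-1}X)\le\frac{N(X)}{\min(|b_{z_0}|,|b_{\bar z_0}|)}.$$

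If $G\in\mathcal S$, then $BG\in\mathcal S$. It vanishes at $\nu$ because $\Pi_+B(z_0)=0$.

Conversely, let $F\in\mathcal S$ and $F(\nu)=0$. Then $\Pi_+F(z_0)=0$, and conjugation gives $\Pi_-F(\bar z_0)=0$. So $G=B^{-1}F$ is holomorphic and is a stem. The maximum principle, applied to $G\cdot v$ for each frame $v$, gives $G\in\mathcal S$.

Write $\pi=\pi(\nu,v)$ and $F=BG$. We have $|b_s(r\zeta)|=1-\mathcal P(s)(1-r)+o(1-r)$. By (12), $B(r\zeta)^Tv=c_rv_r$ with frames $v_r\to v'$ and $c_r=1-\pi(1-r)+o(1-r)$. Therefore
$$1-\operatorname{Re}(F(r\zeta)\cdot v)=1-c_r+c_r\big(1-\operatorname{Re}(G(r\zeta)\cdot v_r)\big).$$
Lemma 1(b) gives $\delta_F(\zeta,v)\ge\pi+\delta_G(\zeta,v')$.

Since $|\Pi_\pm v'|=|\Pi_\pm v|$, formula (12) also gives $(B(r\zeta)^T)^{-1}v'=\tilde c_r\tilde v_r$, with frames $\tilde v_r\to v$ and $\tilde c_r=1+\pi(1-r)+o(1-r)$. The same argument gives $\delta_G(\zeta,v')\ge\delta_F(\zeta,v)-\pi$. ∎

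## 4. The algorithm and the proof of Theorem A

Start with $F_0=F$, with $v_0=\eta+iI\eta$, and with the nodes $(z_l,W_l^0)$ of the points $w_l$.

At step $k$ we have $F_k\in\mathcal S$, a frame $v_k$, and nodes $(z_l,W_l^k)$ for $l\ge k$. Put
$$\nu_k=(z_k,W_k^k),\qquad\gamma_k=F_k(\nu_k),\qquad\eta_k=\operatorname{Re}v_k.$$
If $|\gamma_k|=1$, then $F_k\equiv\gamma_k$ by Lemma 1(c), and we stop. Otherwise put $B_k=B_{\nu_k}$ and
$$F_{k+1}=B_k^{-1}(M_{\gamma_k}\circ F_k),\qquad\pi_k=\pi(\nu_k,T_{\gamma_k}v_k),\qquad v_{k+1}=B_k(\zeta)^TT_{\gamma_k}v_k.$$
Real nodes are left unchanged. For non-real $z_l$ with $l>k$, put
$$W_l^{k+1}=B_k(z_l)^{-1}M_{\gamma_k}'(p_l)\,W_l^k,\qquad p_l=F_k(z_l,W_l^k).$$

These definitions make sense. Since $M_{\gamma_k}'(\gamma_k)$ is scalar, (9) shows that $M_{\gamma_k}\circ F_k$ vanishes at $\nu_k$. So $F_{k+1}\in\mathcal S$. By admissibility, $B_k(z_l)$ is invertible. It multiplies $q$ by a scalar, so $W_l^{k+1}$ is a null space.

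When all $w_k=0$, the algorithm is simply
$$\gamma_k=F_k(0),\qquad F_{k+1}(z)=z^{-1}M_{\gamma_k}(F_k(z)),\qquad v_{k+1}=\zeta\,T_{\gamma_k}v_k,\qquad\pi_k=1.$$

**Lemma 4.** Suppose $|\gamma_k|<1$ for $k<n$, and put $\Phi_k(G)=M_{-\gamma_k}\circ(B_kG)$. Then $\Phi_0\circ\dots\circ\Phi_{n-1}$ is a bijection from $\mathcal S$ onto the set of stems of those $g\in\mathcal S$ with $g\equiv_nf$. All such $g$ give the same $\gamma_k$ and $B_k$ for $k<n$.

*Proof.* By Lemmas 2 and 3, $\Phi_0$ is a bijection from $\mathcal S$ onto $\{G\in\mathcal S:G(\nu_0)=\gamma_0\}$. Let $G=\Phi_0(G_1)$. For non-real $z_l$ with $l\ge1$, formula (9) gives
$$\begin{aligned}G(z_l)-F(z_l)\in W_l^0&\iff M_{\gamma_0}(G(z_l))-M_{\gamma_0}(F(z_l))\in M_{\gamma_0}'(p_l)W_l^0\\&\iff G_1(z_l)-F_1(z_l)\in W_l^1.\end{aligned}$$

At a real point $x$, the maps $G-F$ and $B_0(G_1-F_1)$ vanish to the same order, because $M_{\gamma_0}$ has a holomorphic inverse. If $x\ne z_0$, then $B_0(x)$ is invertible. If $x=z_0$, then $B_0$ is scalar with a simple zero at $x$.

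Thus $G$ and $F$ agree at the first $n$ nodes exactly when $G_1$ and $F_1$ agree at the $n-1$ transformed nodes, with multiplicities. In that case $G$ and $F$ give the same $p_l$ for $l<n$, and hence the same transformed nodes. Induction finishes the proof. ∎

The same induction, with Lemma 1(c), shows that the data of order $k+1$ determine $f$ when $|\gamma_k|=1$.

**Proof of Theorem A.** Let $\lambda_k=|\eta_k-\gamma_k|^2/(1-|\gamma_k|^2)>0$. By (10) and (11), for every $G\in\mathcal S$,
$$\delta_{\Phi_k(G)}(\zeta,v_k)=\lambda_k\big(\pi_k+\delta_G(\zeta,v_{k+1})\big).$$
So if $g$ has stem $\Phi_0\circ\dots\circ\Phi_{n-1}(G)$, then
$$\delta_g(\xi,\eta)=D_n+\lambda_0\cdots\lambda_{n-1}\,\delta_G(\zeta,v_n).\tag{13}$$
By Lemma 4, $G$ ranges over all of $\mathcal S$. By Lemma 1(c), the last term vanishes exactly when $G\equiv\eta_n$. This proves part 1 and the uniqueness in part 2.

Each $\Phi_k$ preserves the class of rational members of $\mathcal S$. These are bounded on $\mathbb D$, so they have no poles on $\overline{\mathbb D}$. Hence the minimizer is rational and regular near $\overline{\mathbb B}$. It is a self-map because $|\gamma_0|<1$, and it sends $\xi$ to $\eta$ because $D_n<\infty$. This proves part 2.

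If the algorithm stops at step $n$, part 3 is (13) with $G\equiv\gamma_n$.

Otherwise, let $G^{[n]}$ be the stem of the $n$-th minimizer. By Montel's theorem, a subsequence converges locally uniformly to some $G\in\mathcal S$. This $G$ agrees with $F$ at all the original nodes, with multiplicities. So the bounded holomorphic function $q(G-F)$ vanishes on the sequence $(z_k)$, with multiplicities. Since $\sum(1-|z_k|)=\infty$, it vanishes identically. On $(-1,1)$ it equals $|G-F|^2$, so $G=F$.

Lower semicontinuity now gives $\delta_f(\xi,\eta)\le\lim D_n$. Part 1 gives the reverse inequality. ∎

**Proof of Corollaries 1 and 2.** Take $w_0=w_1=0$. Then $\gamma_0=a$ and $\gamma_1=M_a'(a)f'(0)=c$. By (8),
$$\eta_1=\operatorname{Re}(\zeta T_av_0)=-\rho_{\eta-a}(\cos\theta\,\eta+\sin\theta\,I\eta)=u.$$
The right sides of (1) and (2) are therefore $D_1$ and $D_2$. The minimizer for $n=1$ has stem $M_{-a}(zu)$, which gives the stated formula. The stem $M_{-a}(zc)$ shows that all pairs $a,c\in\mathbb B$ occur.

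Corollary 2 is the case $n=1$, $w_0=w$, written out using (8). Constant functions show that every $p\in\mathbb B$ occurs. ∎

**Example.** Over the quaternions, positivity of the Pick kernel [ABCS] gives, with $p=f(w)$,
$$\delta_f(\xi,\eta)\ge\frac{1-|w|^2}{1-|p|^2}\Big|\sum_{k\ge0}w^k(1-p\bar\eta)\bar\xi^k\Big|^2.\tag{14}$$
This fails over $\mathbb O$. Use the basis of [W], in which $e_1e_2=e_3$, $e_2e_4=e_6$ and $e_3e_4=e_6e_1=e_7$. For $0<r<1$ take
$$\xi=e_1,\qquad\eta=e_2,\qquad w=re_7,\qquad p=(e_2-e_4)/2.$$
Then $s=1-p\bar\eta=(1+e_6)/2$. The elements $w,s,\xi$ lie in one quaternion subalgebra, so the sum in (14) is unambiguous. Since $e_7s=se_1$, the sum is $s/(1-r)$. So the right side of (14) is $(1+r)/(1-r)$.

In Corollary 2, however, $\rho e_2=-e_4$ and $\rho e_3=e_3$, so $\kappa=\langle e_7e_4,e_3\rangle=-1$. The true minimum of $\delta_f(\xi,\eta)$ is $(1-r)/(1+r)$.

## 5. Several contact points

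Polarizing $R_aR_a^T=|a|^2$ gives
$$R_aR_b^T+R_bR_a^T=2\langle a,b\rangle.\tag{15}$$
Extend $R$ complex linearly to $V_{\mathbb C}$. Then
$$\|R_X\|\le N(X).\tag{16}$$
Indeed, after multiplying $X=\alpha+i\beta$ by a unimodular scalar, we may assume $\alpha\perp\beta$. Then $N(X)=|\alpha|+|\beta|$, and (16) is the triangle inequality.

For a frame $v=\eta+i\tau$, put $K=R_\tau R_\eta^T$. By (15), $K$ is skew and orthogonal, $KR_\eta=R_\tau$, and $KR_\tau=-R_\eta$. Also by (15), $K$ anticommutes with $R_sR_\eta^T$ whenever $s\perp\eta,\tau$.

In this section write $\xi_j=\cos\theta_j+I_j\sin\theta_j$, $\zeta_j=e^{i\theta_j}$ and $v_j=\eta_j+iI_j\eta_j$. If $K_j$ is the matrix attached to $v_j$, then $Z_j=\cos\theta_j+K_j\sin\theta_j$.

**Proof of Theorem B.**

*1 implies 2.* Let $(a_k)_{k\ge0}$ be all the Taylor coefficients of $f$. By (16), the lower triangular block Toeplitz operator $\mathsf T=(R_{a_{k-l}})_{k\ge l\ge0}$ is a contraction. For $0<r<1$ put
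$$A_r=S_n\oplus rZ_1\oplus\dots\oplus rZ_m,\qquad O_r=(E,A_rE,A_r^2E,\dots),\qquad Y_r=\sum_kA_r^kER_{a_k}.$$
Then $O_r\mathsf T=(Y_r,A_rY_r,\dots)$. So $P_r=O_r(1-\mathsf T\mathsf T^T)O_r^T\ge0$ satisfies
$$P_r-A_rP_rA_r^T=EE^T-Y_rY_r^T.\tag{17}$$
The first $n$ blocks of $Y_r$ are those of $Y$. The corresponding $n\times n$ block corner of $P_r$ does not depend on $r$.

Fix a boundary index $j$ and drop it from the notation. Write $F(r\zeta)=\alpha+i\beta$ and $\varphi=F(r\zeta)\cdot v$. The corresponding block of $Y_r$ is $C_r=R_\alpha+KR_\beta$. Let $\alpha',\beta'$ be the components of $\alpha,\beta$ orthogonal to both $\eta$ and $\tau$. Then
$$C_rR_\eta^T=\operatorname{Re}\varphi+K\operatorname{Im}\varphi+Q_r,\qquad Q_r=(R_{\alpha'}+KR_{\beta'})R_\eta^T,$$
and $Q_r$ anticommutes with $K$.

Let $\Delta_r\ge0$ be the corresponding diagonal block of $P_r$. Apply the average $\mathcal E(M)=(M+KMK^T)/2$ to that block of (17). We get
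$$(1-r^2)\,\mathcal E(\Delta_r)+Q_rQ_r^T=1-|\varphi|^2\le2(1-\operatorname{Re}\varphi).\tag{18}$$
The right side is at most $(2d+o(1))(1-r)$. Hence $Q_r\to0$, $C_r\to R_\eta$, and $\operatorname{tr}\Delta_r$ stays bounded as $r\uparrow1$.

This holds for every $j$. So along a subsequence, $P_r$ converges to a solution $P\ge0$ of (3). Its diagonal block $\Delta$ satisfies $\Delta=Z\Delta Z^T$, and (18) gives $\mathcal E(\Delta)\le d$.

If $\xi$ is not real, then $\Delta=Z\Delta Z^T$ shows that $\Delta$ commutes with $K$. If $\xi$ is real, then $\beta=0$, so $\Delta_r=(1-|\alpha|^2)/(1-r^2)$ is scalar. In both cases $\Delta=\mathcal E(\Delta)\le d$. Adding $d-\Delta$ to this block preserves both positivity and (3). Doing so for each $j$ proves 2.

*2 implies 1.* Write $P=HH^T$ with $H$ real. By (3), the rows of $(H,\ Y)$ and of $(AH,\ E)$ have the same Gram matrix. So there is a real orthogonal block matrix $U=(U_{kl})_{k,l=1,2}$ with
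$$H=AHU_{11}+EU_{21},\qquad Y=AHU_{12}+EU_{22}.\tag{19}$$
Put
$$\Theta(z)=U_{22}+zU_{21}(1-zU_{11})^{-1}U_{12}.$$
The first $n$ block rows of (19) show that the Taylor series of $\Theta$ begins with $R_{a_0},\dots,R_{a_{n-1}}$.

For a unit vector $y\in\mathbb C^8$, put $h=(1-zU_{11})^{-1}U_{12}y$. Then $U$ sends $(zh,y)$ to $(h,\Theta(z)y)$, so
$$(1-|z|^2)|h|^2=1-|\Theta(z)y|^2.\tag{20}$$
In particular, $\Theta$ is contractive on $\mathbb D$.

Define a rational stem $F$ by
$$F(z)\cdot X=\tfrac18\operatorname{tr}\big(\Theta(z)R_X^T\big)\qquad(X\in V_{\mathbb C}).$$
By (15), its first Taylor coefficients are $a_0,\dots,a_{n-1}$.

For any frame $v=\eta+i\tau$ we have $R_v^T=R_\eta^T(1-iK)$. Here $(1-iK)/2$ is the orthogonal projection onto the four-dimensional $i$-eigenspace of $K$. If $x_1,\dots,x_4$ is an orthonormal basis of that space, then
$$F(z)\cdot v=\frac14\sum_{l=1}^4x_l^*\,\Theta(z)R_\eta^Tx_l.\tag{21}$$
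Hence $|F\cdot v|\le1$, and $F\in\mathcal S$. Being bounded and rational, $F$ has no poles on $\overline{\mathbb D}$.

Now take $v=v_j$, and let $x$ be one of the $x_l$. Then $x^*Z_j=\zeta_jx^*$. Let $H_j$ be the block row of $H$ belonging to $\xi_j$, and put $\ell=x^*H_j$, so that $|\ell|^2=d_j$. By (19),
$$x^*U_{21}=\ell(1-\zeta_jU_{11}),\qquad x^*U_{22}=x^*R_{\eta_j}-\zeta_j\ell U_{12}.$$
Taking $y=R_{\eta_j}^Tx$, we obtain
$$s(z):=x^*\Theta(z)y=1+(z-\zeta_j)\,\ell h.$$
The Cauchy–Schwarz inequality and (20) give
$$(1-|z|^2)\,|1-s(z)|^2\le d_j\,|z-\zeta_j|^2\,(1-|s(z)|^2).$$
For fixed $z$, this inequality defines a convex set of values $s(z)$. So the average (21) satisfies it too. Lemma 1(a) gives $\delta_f(\xi_j,\eta_j)\le d_j$.

*Uniqueness of the other blocks.* The blocks of $P$ involving $S_n$ are determined by (3), because $S_n$ is nilpotent. For $j\ne k$, the map $M\mapsto M-Z_jMZ_k^T$ has eigenvalues $1-e^{\pm i\theta_j\pm i\theta_k}$. These are nonzero when $\cos\theta_j\ne\cos\theta_k$. ∎

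**Proof of Corollary 3.** By Lemma 3, the self-maps with $f(0)=0$ are exactly the functions $f(w)=wg(w)$ with $g\in\mathcal S$. Since $\langle f(r\xi),\xi\rangle=r\langle g(r\xi),1\rangle$, we have $\delta_f(\xi,\xi)=1+\delta_g(\xi,1)$.

Apply Theorem B to $g$, with $n=1$, $a_0=c$, $\eta_j=1$ and bounds $d_j-1$. For distinct $j,k\ge1$ the blocks are
$$P_{00}=1-|c|^2,\qquad P_{0j}=R_{1-c},\qquad P_{jj}=d_j-1,\qquad P_{jk}=0.$$
By the Schur complement, $P\ge0$ if and only if $1-|c|^2\ge|1-c|^2\sum_j(d_j-1)^{-1}$. ∎

**Remark.** The two theorems together also handle several contact points with any admissible interior data. Formula (13), applied at each contact point, turns the bounds on $\delta_g$ into bounds on the free parameter $G\in\mathcal S$. Every frame has the form $\eta+iI\eta$, so Theorem B with $n=0$ decides whether those bounds can be met.
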